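\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newcommand{\sG}{\mathscr G}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\ex}{{\bf E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\RPM}{RPM}
\DeclareMathOperator{\RHC}{RHC}

\title{Rainbow perfect matchings and Hamilton cycles\\ in the high-dimensional random geometric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

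\begin{document}
\maketitle

\begin{abstract}
Place $n$ independent uniform points on the $d$-dimensional sphere, and join pairs of points in increasing order of distance. We show that, for every sequence $d=d(n)\to\infty$, a.a.s.\ the graph becomes Hamiltonian at the moment its minimum degree reaches $2$, and (for even $n$) acquires a perfect matching at the moment its last isolated vertex disappears. Moreover, if the edges receive random colours from a palette of size at least $(1+\eps)n$ (respectively, $(1+\eps)n/2$), then the cycle (respectively, the matching) can be chosen rainbow. Hamiltonicity of random geometric graphs was previously understood in fixed dimension, and for $d\gg\log^5n$ through a coupling with the binomial random graph. In between, even the sharp threshold for uncoloured Hamilton cycles was open.
\end{abstract}

\section{Introduction}

Let $\bX=(X_1,\ldots,X_n)$ be independent uniform points of the unit sphere $\mathbb S^d\subseteq\mathbb R^{d+1}$, where $d$ may depend on $n$. Distances are geodesic. The \emph{random geometric graph} $\sG(\bX;r)$ has these points as vertices, and two of them are adjacent when their distance is at most $r$. As $r$ grows from $0$ to $\pi$ we obtain the \emph{random geometric graph process}. Let $\widehat r_{\delta\ge k}$ be the first radius at which the minimum degree is at least $k$. The sphere is the standard setting for growing dimension; see~\cite{DGLU,Perkins}. If $n$ is held fixed and $d\to\infty$, the order in which the edges arrive becomes uniformly random, so the Erd\H os--R\'enyi process is a limiting case.

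The Erd\H os--R\'enyi process a.a.s.\footnote{That is, with probability tending to $1$ as $n\to\infty$.}\ becomes Hamiltonian as soon as its minimum degree is $2$, by Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Bollob\'as~\cite{Bol}. Penrose asked for the geometric analogue. For points in a cube of fixed dimension, D\'iaz, Mitsche and P\'erez~\cite{DMP} found the sharp threshold, and the hitting time was determined by Balogh, Bollob\'as, Krivelevich, M\"uller and Walters~\cite{BBKMW} and by M\"uller, P\'erez-Gim\'enez and Wormald~\cite{MPW}.

Now give each pair of vertices an independent uniform colour from a set of $c$ colours, and call a set of edges \emph{rainbow} if its colours are distinct. Bal, Bennett, P\'erez-Gim\'enez and Pra\l at~\cite{BBPP} proved that, in fixed dimension and with $c=\lceil K(d)n\rceil$, rainbow Hamilton cycles and perfect matchings appear as soon as the minimum degree allows. Frieze and P\'erez-Gim\'enez~\cite{FP} showed that $(1+\eps)n$ colours suffice for the cycle. Ferber and Krivelevich~\cite{FK} had obtained the threshold with this many colours in $G(n,p)$.

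Much less is known when the dimension grows. The coupling of Bangachev and Bresler~\cite{BB} transfers the sharp threshold for Hamiltonicity from $G(n,p)$ when $d/\log^5n\to\infty$, and the critical window when $d/\log^7n\to\infty$. Hu~\cite{Hu} recently determined the hitting time of $k$-connectivity in all dimensions. For Hamilton cycles, the intermediate dimensions escape the usual methods. The proofs in fixed dimension cut the space into cells that induce large cliques, but a cell of diameter $r$ is typically empty once $d\gg\log\log n$. The theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} needs strong expansion, whereas the spectral gap of our graph tends to zero when $d=o(\log n)$. The theorem of Brada\v c and Janzer~\cite{BJ} on weak expanders needs a regular graph whose degree is a large power of $\log n$.

We settle the problem for every growing dimension, with an asymptotically optimal number of colours. Let $\widehat r_{\RHC}$ and $\widehat r_{\RPM}$ be the first radii at which the process contains a rainbow Hamilton cycle and a rainbow perfect matching.

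\begin{thm}\label{thm:main}
Fix $\eps>0$, and let $d=d(n)$ be any sequence tending to infinity. If $c\ge(1+\eps)n$, then
\[
\lim_{n\to\infty}\pr\big(\widehat r_{\RHC}=\widehat r_{\delta\ge2}\big)=1.
\]
If $c\ge(1+\eps)n/2$, then
\[
\lim_{\substack{n\to\infty\\ n\text{ even}}}\pr\big(\widehat r_{\RPM}=\widehat r_{\delta\ge1}\big)=1.
\]
In particular, a.a.s.\ $\sG(\bX;\widehat r_{\delta\ge2})$ is Hamiltonian and, for even $n$, $\sG(\bX;\widehat r_{\delta\ge1})$ has a perfect matching.
\end{thm}

\begin{remark}
No upper or lower bound is imposed on the rate of growth of $d$. We do not treat bounded $d$, which is the setting of~\cite{BBPP,BBKMW,FP,MPW} (for the cube).
\end{remark}

Let $p(r)$ denote the edge probability. By~\cite[Theorem~1.1]{Hu}, if $k\in\{0,1\}$ and $np(r)=\log n+k\log\log n+x$ with $x$ fixed, then the minimum degree exceeds $k$ with probability tending to $\exp(-e^{-x})$. This gives the critical windows.

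\begin{cor}
Under the assumptions of Theorem~\ref{thm:main}, the probability that $\sG(\bX;r)$ has a rainbow Hamilton cycle tends to $\exp(-e^{-x})$ when $np(r)=\log n+\log\log n+x$. The same limit holds for a rainbow perfect matching when $n$ is even and $np(r)=\log n+x$.
\end{cor}

In Section~\ref{sec:caps} we approximate the adjacency matrix using spherical harmonics. In Section~\ref{sec:bad} we deal with the colours and with the vertices whose neighbourhoods are atypical. Section~\ref{sec:large} treats large radii, where the rest of the graph is a strong expander. The main new arguments concern small radii. In Section~\ref{sec:sweep} we show that independent sets expand even though general sets do not, and use this to sweep the ends of a spanning family of paths towards the north pole. In Section~\ref{sec:connect} we join these paths using three narrow zones around the pole, each of which induces a weak expander. Section~\ref{sec:open} lists some open questions.

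Several ingredients are adapted from earlier work. Lemma~\ref{lem:coupling} is McDiarmid's coupling~\cite{McD}, which was applied to rainbow structures in~\cite{FK}. Claim~\ref{cl:twins} follows an argument of Penrose~\cite{Pen}, in the form given by Hu~\cite{Hu}. The fingerprints in Lemma~\ref{lem:large} go back to Kleitman and Winston~\cite{KW}, and~\cite{DMMPS} was used for hitting times in~\cite{CCIW}. The exploration in Lemma~\ref{lem:zone} is modelled on percolation arguments from~\cite{BS,CP}. The absorber is the one used by Montgomery~\cite{Mon}, and linking through a hypergraph matching theorem is a familiar device for weak expanders; see~\cite{LMS}.

\section{Caps and eigenvalues}\label{sec:caps}

Throughout, $d\to\infty$, we assume that $\eps\le1$, and we put $q=\eps/4$. Constants in asymptotic notation may depend on $\eps$, but not on $d$ or $c$.

Let $\nu$ be the uniform probability measure on $\mathbb S^d$. The cap $B(x,t)$ with centre $x$ and radius $t$ has measure $\vol(t)=c_d\int_0^t\sin^{d-1}\varphi\,d\varphi$, where $c_d=\Theta(\sqrt d)$. We use the following standard bounds, valid for $0<t\le t'\le\pi/2$ and $0<a\le1$:
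\begin{equation}\label{eq:vol}
\frac{c_d}{d}\sin^dt\le\vol(t)\le\min\{t^d,e^{-d\cos^2t/2}\},\quad
\frac{\vol(t)}{\vol(t')}\le\Big(\frac{\sin t}{\sin t'}\Big)^{d-1},\quad
\vol(at)\ge a^d\vol(t).
\end{equation}
The first lower bound is tight up to a constant factor for $t\le\pi/4$. Define
\[
D=\log n-\log\log n,\qquad p=D/n,\qquad \vol(\theta)=p,\qquad B(x)=B(x,\theta),\qquad G=\sG(\bX;\theta).
\]
Let $G^+$ be the graph of the process with edge probability $2\log n/n$. For vertex sets $S,T$, let $e(S,T)$ count the pairs in $S\times T$ that are adjacent in $G$.

Since $p\to0$, the central limit theorem gives $\omega:=(d-1)\cos^2\theta/8\to\infty$. If $\dist(x,y)=t\le2\theta$, then $B(x)\cap B(y)$ lies in a cap of radius $t'$, where $\cos t'=\cos\theta/\cos(t/2)$. As $\sin^2t'/\sin^2\theta=1-\cot^2\theta\tan^2(t/2)$, we obtain from~\eqref{eq:vol} that
\begin{equation}\label{eq:overlap}
\ov(x,y):=\nu\big(B(x)\cap B(y)\big)/p\le\exp\big(-\omega\dist(x,y)^2/\theta^2\big).
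\end{equation}

The \emph{height} $s(x)$ of a point is its first coordinate, and $\rho(x)=\arccos s(x)$ is its distance from the north pole. The measure of the intersection of $B(x)$ with a cap centred at the pole is nondecreasing in $s(x)$. If $s(x)=s$ and $y$ is uniform in $B(x)$, then
\begin{equation}\label{eq:step}
s(y)=s\cos\varphi+\sqrt{(1-s^2)/d}\;\zeta\sin\varphi,
\end{equation}
where $\varphi=\dist(x,y)$ and $\zeta/\sqrt d$ is a coordinate of an independent uniform point of $\mathbb S^{d-1}$. Thus $\ex\zeta^2=1$, and the density of $\zeta$ at $t$ is $\Omega(e^{-t^2})$ for $|t|\le\sqrt d/2$. By~\eqref{eq:vol}, $\pr(\varphi\le a\theta)=o(1)$ for every fixed $a<1$.

\begin{lem}\label{lem:window}
A.a.s.\ $G\subseteq\sG(\bX;\widehat r_{\delta\ge1})\subseteq\sG(\bX;\widehat r_{\delta\ge2})\subseteq G^+$, and $G^+$ has maximum degree at most $10D$.
\end{lem}
\begin{proof}
The statements about $G^+$ follow from a union bound. The number of isolated vertices of $G$ has mean $(1+o(1))\log n$. By~\eqref{eq:overlap} and $\int\ov(x,y)\,d\nu(y)=p$, the ratio of its second factorial moment to its squared mean is at most
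\[
(1+o(1))\int_{y\notin B(x)}e^{D\ov(x,y)}\,d\nu(y)\le(1+o(1))\big(1+Dn^{o(1)}p\big)=1+o(1).
\]
So a.a.s.\ $G$ has an isolated vertex.
\end{proof}

Let $C_0$ be a large absolute constant, to be chosen in Section~\ref{sec:large}. By passing to subsequences, we may assume that one of the following holds for all $n$.
\begin{itemize}
\item[] \textbf{Case I:} $\theta^2\ge C_0/\log\log n$.
\item[] \textbf{Case II:} $\theta^2<C_0/\log\log n$ and $d<\frac1{100}\log\log n$.
\item[] \textbf{Case III:} $\theta^2<C_0/\log\log n$ and $d\ge\frac1{100}\log\log n$.
\end{itemize}
By~\eqref{eq:vol}, we have $d\ge\sqrt{\log n}$ in Case~I, and $d=o(\log n)$ in Cases~II and~III.

Let $M_k$ be the dimension of the space of spherical harmonics of degree $k$, and let $\mu_k=k(k+d-1)$ be the corresponding Laplace eigenvalue. Let $u_k(\varphi)$ be the zonal harmonic with $u_k(0)=1$. Averaging over $B(x)$ acts on harmonics of degree $k$ as multiplication by $\lambda_k=\ex u_k(\varphi)$, with $\varphi$ as in~\eqref{eq:step}.

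\begin{lem}\label{lem:eigen}
For any $d\ge2$, $k\ge1$ and $\theta,\varphi\in(0,\pi/2]$:
\begin{enumerate}
\item $|u_k(\varphi)|\le\max\{\cos\varphi,\ \cos^2\varphi+\sin^2\varphi/d\}$;
\item $|\lambda_k|\le\sqrt{d/\mu_k}\,/\sin\theta$;
\item $\lambda_k\ge0$ if $2\sqrt{\mu_k}<(d-1)\cot\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
Part~1 follows from Laplace's formula $u_k(\varphi)=\ex(\cos\varphi+i\zeta\sin\varphi/\sqrt d)^k$.

By the addition theorem, $u_k(\dist(x,y))=\langle\Phi(x),\Phi(y)\rangle$, where $\Phi$ is the unit vector formed by an orthonormal basis of harmonics divided by $\sqrt{M_k}$. By symmetry, the derivative of $\Phi$ in any unit direction has squared norm $\mu_k/d$. Hence $|u_k'|\le\sqrt{\mu_k/d}$. Integrating $(u_k'\sin^{d-1})'=-\mu_ku_k\sin^{d-1}$ gives $\lambda_k=-c_d\,u_k'(\theta)\sin^{d-1}\theta/(\mu_k\vol(\theta))$. Part~2 now follows from~\eqref{eq:vol}.

If $\lambda_k<0$, then $u=u_k\circ\rho$ is a Dirichlet eigenfunction of a cap of radius less than $\theta$. On that cap the Laplacian of $\rho$ is $(d-1)\cot\rho\ge(d-1)\cot\theta$. Integration by parts yields $(d-1)\cot\theta\int u^2\le2\int|u||\nabla u|\le2\sqrt{\mu_k}\int u^2$, which proves part~3.
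\end{proof}

\begin{lem}\label{lem:matrix}
Let $A$ be the adjacency matrix of $G$ and fix $\eta>0$. A.a.s.\ there is a symmetric matrix $L$ with $\|A-L\|\le\eta D$ whose entries have absolute value at most $\beta$, where
\[
\beta=p\,e^{O((\log\log n)^2)}\ \text{ in Case I},\qquad
\beta=p\,\big(O(1+1/(\theta\sqrt d))\big)^d\le e^{-2d}\ \text{ in Cases II and III}.
\]
In Cases II and III, $L$ is positive semidefinite. In all cases, for all vertex sets $S,T$,
\begin{equation}\label{eq:mixing}
e(S,T)\le\eta D\sqrt{|S||T|}+\beta|S||T|.
\end{equation}
\end{lem}
\begin{proof}
Let $\lambda>0$ be a small constant. We first choose $k_*$ such that $|\lambda_k|\le\lambda$ for all $k>k_*$.

In Case~I with $d>\log^2n$, we have $\cos\theta\to0$ by~\eqref{eq:vol}, so $k_*=0$ works by Lemma~\ref{lem:eigen}(1). In Case~I with $d\le\log^2n$, take $k_*=\lceil(\lambda\sin\theta)^{-2}\rceil=O(\log\log n)$, and use Lemma~\ref{lem:eigen}(2) with $\mu_k\ge kd$. In Cases~II and~III, take $k_*=\lfloor\sqrt d/(\lambda\sin\theta)\rfloor$ and use $\mu_k\ge k^2$. Here $\mu_{k_*}=o(d^2/\theta^2)$, so $\lambda_k\ge0$ for $k\le k_*$ by Lemma~\ref{lem:eigen}(3). Put
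\[
l(x,y)=p\sum_{k\le k_*}\lambda_kM_ku_k(\dist(x,y)),\qquad L=\big(l(X_i,X_j)\big)_{i,j}.
\]
We have $|l|\le p\sum_{k\le k_*}M_k\le2p\binom{k_*+d}{d}$, which gives the stated values of $\beta$. The kernel $l$ is positive semidefinite in Cases~II and~III.

It remains to bound $\|A-L\|$. The kernel $w(x,y)=\mathbf 1_{y\in B(x)}-l(x,y)$ satisfies $|w|\le2$ and $\int w(x,y)^2d\nu(y)\le p$, and its operator norm is at most $\lambda p$. We use the matrix Chernoff bound with intrinsic dimension~\cite[Theorem~7.2.1]{Tropp}. It implies that if $z_1,z_2,\ldots$ are at most $n$ independent random vectors with $\|z_i\|^2\le a$ and $\|\sum\ex\,z_i\otimes z_i\|\le\mu$, then
\begin{equation}\label{eq:chernoff}
\pr\Big(\Big\|\sum z_i\otimes z_i\Big\|\ge t\Big)\le2(1+na/\mu)(e\mu/t)^{t/a}\qquad\text{for }t\ge\mu+a.
\end{equation}
As the bound does not involve the ambient dimension, it also holds in $L^2(\nu)$.

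Fix $I\subseteq[n]$ and a small constant $\eta_1>0$. Apply~\eqref{eq:chernoff} to the functions $w(X_i,\cdot)$, $i\in I$, with $a=p$, $\mu=\lambda^2pD$ and $t=\eta_1pD$. If $\lambda$ is small given $\eta_1$, their Gram matrix has norm at most $\eta_1pD$ with probability $1-O(n^{-3})$. Also, by the scalar Chernoff bound, with probability $1-O(n^{-3})$ all the vectors $z_j=(w(X_i,X_j))_{i\in I}$, $j\notin I$, have $\|z_j\|^2\le100D$.

Now condition on $(X_i)_{i\in I}$, replace any longer vector $z_j$ by zero, and apply~\eqref{eq:chernoff} with $a=100D$, $\mu=\eta_1D^2$ and $t=(\eta D/10)^2$. If $\eta_1$ is small given $\eta$, we find that the block $(w(X_i,X_j))_{i\in I,j\notin I}$ has norm at most $\eta D/10$ with probability $1-O(n^{-3})$. Its norm never exceeds $2n$, so its expected excess over $\eta D/10$ is $o(1)$. The off-diagonal part of $A-L$ is four times the average of these blocks over all $I$, and its diagonal entries are at most $1$ in absolute value. Markov's inequality completes the proof.
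\end{proof}

\section{Finding rainbow paths through the bad vertices}\label{sec:bad}

\subsection{Spare and free edges}

Call $\lfloor qc\rfloor$ of the colours \emph{spare}, and call a pair of vertices spare if its colour is. Declare each non-spare pair \emph{free}, independently, with probability $q'=qc/(c-\lfloor qc\rfloor)$. Each pair is then spare with probability $(1+o(1))q$ and free with probability $q$. Let $G^*$ be the graph of free edges of $G$.

Let $\delta_0\le q/4$ be a small positive constant. A vertex is \emph{poor} if it lies on fewer than $\delta_0D$ spare edges of $G$. An edge is \emph{exposed} if it is spare or has a poor endpoint. A set of edges is \emph{admissible} if its exposed edges have distinct colours and its other edges are free.

\begin{lem}\label{lem:coupling}
The probability that $\sG(\bX;\widehat r_{\delta\ge2})$ has a rainbow Hamilton cycle is at least the probability that it has an admissible one. The same holds for perfect matchings in $\sG(\bX;\widehat r_{\delta\ge1})$.
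\end{lem}
\begin{proof}
Condition on $\bX$, on the set of spare pairs, and on the colours of the exposed edges. Initially, regard each unexposed edge as colourless, and usable only if it is free. Convert these edges one at a time into usable edges with a uniform non-spare colour. We check that no conversion lowers the probability of having a usable cycle (or matching) without repeated colours.

Condition on all edges but the current one, $e$. Its state matters only if every solution uses $e$, and some solution exists when $e$ is usable and colourless. Before the conversion, success then has probability $q'$. The other edges of that solution carry fewer than $c/(1+\eps)$ colours, so they miss at least $(1-q)c-c/(1+\eps)\ge qc$ non-spare colours. After the conversion, success therefore has probability at least $q'$.
\end{proof}

\subsection{Bad vertices}

Give each vertex an independent \emph{label} from a fixed distribution on a finite set. A \emph{test} at a point $x$ consists of a label and a region $R(x)\subseteq B(x)$, depending measurably on $x$, with $\nu(R(x))=\Omega(p)$. Each point has $O(1)$ tests. The labels and tests will be specified in later sections.

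\begin{defn}
A vertex $x$ \emph{fails} a test if its number of $G^*$-neighbours in $R(x)$ with the given label is less than half of its expectation. A vertex is \emph{bad} if it is poor or fails a test, and \emph{good} otherwise.
\end{defn}

\begin{lem}\label{lem:fewbad}
There is a constant $\alpha>0$ with the following properties.
\begin{enumerate}
\item For any deterministic region $R$, a.a.s.\ at most $n^{1-\alpha}\nu(R)$ vertices in $R$ are bad or adjacent in $G^+$ to a bad vertex.
\item A.a.s.\ every vertex has $o(D)$ bad vertices within distance $2$ in $G^+$.
\end{enumerate}
\end{lem}
\begin{proof}
Given the positions of a vertex and of $O(1)$ others, it is bad with probability $e^{-\Omega(D)}$. Part~1 follows from Markov's inequality.

For part~2, fix $k$, and condition on the positions of at most $2k+1$ vertices, $k$ of which are pairwise at least $\theta/4$ apart. Choose a reason for each of these $k$ to be bad. By~\eqref{eq:overlap}, the $k$ regions involved become disjoint after removing measure $o(p)$. The sum of the $k$ relevant counts in the trimmed regions is binomial with mean $\Omega(kD)$, and it must be at most $1/2+o(1)$ times its mean. This has probability $e^{-\Omega(kD)}$, with a constant independent of $k$. The expected number of trees on at most $2k+1$ vertices in $G^+$ is $O(nD^{2k})$. So, for a large constant $k$, a.a.s.\ no vertex is within distance $2$ in $G^+$ of $k$ such bad vertices.

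The bad vertices in question are thus covered by fewer than $k$ caps of radius $\theta/4$ centred at vertices. Since $\vol(\theta/4)=o(p)$, the Chernoff bound shows that a.a.s.\ every such cap contains $o(D)$ vertices.
\end{proof}

\begin{lem}\label{lem:cover}
A.a.s.\ $\sG(\bX;\widehat r_{\delta\ge2})$ contains a linear forest $F$ whose interior vertices are exactly the bad vertices, and $\sG(\bX;\widehat r_{\delta\ge1})$ contains a matching $F$ that covers the bad vertices. In both cases $F$ is rainbow, and each of its edges is exposed and has a bad endpoint.
\end{lem}
\begin{proof}
Call a vertex \emph{low} if its degree in $G$ is less than $\delta_0D$. Low vertices are poor. For small $\delta_0$, a vertex is low with probability at most $n^{-0.9}$. By~\eqref{eq:overlap}, two vertices at least $\theta/4$ apart are both low with probability at most $n^{-1.8}$. Hence a.a.s.\ there are at most $n^{0.2}$ low vertices, and any two of them within distance $2$ in $G^+$ are less than $\theta/4$ apart. It follows that the low vertices split into \emph{clusters} of diameter less than $\theta/4$, with different clusters at distance greater than $2$ in $G^+$.

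\begin{claim}\label{cl:twins}
A.a.s.\ every set $Q$ of at least two vertices with diameter at most $\theta/4$ has at least two $G$-neighbours outside $Q$.
\end{claim}

Let $x,y\in Q$ realise the diameter $u\theta$. If $Q$ is a counterexample, then $(B(x)\cup B(y))\setminus B(x,u\theta)$ contains at most one vertex. By~\eqref{eq:vol}, $\vol(u\theta)\le(\pi u/2)^{d-1}p$. So by~\eqref{eq:overlap} this region has measure at least $(2-e^{-\omega u^2}-(\pi u/2)^{d-1})p\ge(1+u^2)p$. Since $\vol(u\theta)=O(u^{10}p)$ for $u\le1/4$, the expected number of such pairs is
\[
O(n^2)\int_0^{1/4}De^{-D(1+u^2)}\,d\vol(u\theta)=O(nD^{-3}e^{-D})=o(1).
\]
This proves the claim.

Each cluster $Q$ is a clique. If $|Q|\ge2$, then $\sG(\bX;\widehat r_{\delta\ge2})$ has two disjoint edges leaving $Q$. Otherwise, by K\H onig's theorem, one vertex $z$ meets all edges leaving $Q$, and $Q\setminus\{z\}$ contradicts either the claim or the minimum degree. So every cluster, including every singleton, forms the interior of a path. In the matching case, every cluster has an edge leaving it in $\sG(\bX;\widehat r_{\delta\ge1})$. We use that edge if $|Q|$ is odd, and match the rest of $Q$ internally. The structures for different clusters are disjoint. They are a.a.s.\ jointly rainbow, as at most $n^{0.3}$ edges of $G^+$ meet low vertices.

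At most $10Dn^{1-\alpha}$ edges of $G^+$ meet bad vertices. Given everything except their actual colours, these colours are independent and uniform on sets of size $\Omega(n)$. Call such an edge \emph{repeated} if another one has the same colour. Any $k$ given edges are all repeated with probability $O((Dn^{-\alpha})^{k/2})$, so a.a.s.\ each vertex lies on $O(1)$ repeated edges.

Finally, take the other bad vertices in turn, and raise the degree of each to $2$ (or $1$) using exposed, non-repeated edges of $G$ to good vertices not yet used. Each of them lies on at least $\delta_0D$ exposed edges of $G$, and by Lemma~\ref{lem:fewbad}(2) only $o(D)$ of these are unavailable.
\end{proof}

Fix one of these forests $F$, and call a vertex \emph{clean} if it is not in $F$. Lemma~\ref{lem:fewbad} shows that every vertex has $o(D)$ neighbours in $F$. Hence
\begin{equation}\label{eq:clean}
\begin{gathered}
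\text{in each of its tests, a good vertex has at least $0.4$ times}\\
\text{the expected number of $G^*$-neighbours among the clean vertices.}
\end{gathered}
\end{equation}
In the Hamilton cycle case, let $J$ consist of the pairs of ends of the paths of $F$. In the matching case, let $J=\emptyset$. Let $G'$ be the subgraph of $G^*$ induced by the clean vertices and the vertices of $J$. The rest of the paper proves the following.

\begin{prop}\label{prop:main}
The labels and tests can be chosen so that a.a.s.\ $G'+J$ has a Hamilton cycle containing $J$.
\end{prop}

This implies Theorem~\ref{thm:main}. No edge of $G'$ is exposed, so replacing $J$ by $F$ gives an admissible Hamilton cycle. In the matching case, $F$ together with alternate edges of the cycle is an admissible perfect matching. Now apply Lemma~\ref{lem:coupling}.

\section{Case I: large radius}\label{sec:large}

Here there is one label, and the only test has $R(x)=B(x)$. Let $N^*(U)$ be the set of vertices with a $G^*$-neighbour in $U$, and put $u_0=ne^{-(\log\log n)^3}$.

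\begin{lem}\label{lem:large}
For every constant $K\ge2$, if $C_0$ is large enough in terms of $K$ alone, then a.a.s.\ every vertex set $U$ with $|U|\ge u_0$ satisfies $|N^*(U)|>\min\{K|U|,(1-1/K)n\}$.
\end{lem}
\begin{proof}
Let $K'=4(K+1)$. We begin with a statement about regions of the sphere.

\begin{claim}\label{cl:caps}
If $\nu(Y)\ge u_0/(4n)$ and $\nu(E)\le\min\{K'\nu(Y),1-1/K'\}$, then $\int_Y\nu(B(x)\setminus E)\,d\nu(x)>p\,\nu(Y)/\sqrt D$.
\end{claim}

By the rearrangement inequality of Baernstein and Taylor~\cite{BT}, concentric caps maximise $\int_Y\nu(B(x)\cap E)\,d\nu(x)$ among sets of given measures. So assume that $Y$ and $E=\{x:s(x)\ge s_E\}$ are caps centred at the pole. Let $s_1\ge0$ be the height above which half of $Y$ lies. By~\eqref{eq:vol} and $d\ge\sqrt{\log n}$, we have $s_1=o(1)$.

The density of the height is symmetric and log-concave, and equals $c_d$ at $0$. Its tails therefore shrink by a factor of at least $e^{2c_dt}$ over any distance $t$ on either side of $0$. Hence $s_1-s_E\le K_1/\sqrt d$, where $K_1$ depends only on $K$. By~\eqref{eq:step}, a step from height $s_1$ ends outside $E$ if $\varphi\ge\theta/2$ and $\zeta<-5K_1/\theta$. This has probability at least $e^{-K_2/\theta^2}\ge D^{-1/4}$, where $K_2$ depends only on $K$ and $C_0$ is large. By monotonicity, the same bound holds throughout the lower half of $Y$, and the claim follows.

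For a vertex set $T$, define
\[
E(T)=\bigcup_{x\in T}B(x),\qquad Y(T)=\big\{x:\nu(B(x)\setminus E(T))\le p/\sqrt D\big\}.
\]
Note that $\nu(Y(T))\le2\nu(E(T))$. Let $u\ge u_0$, and put $\xi=1/(8K)$, $z_0=\min\{Ku,(1-1/K)n\}$ and $z=z_0+4\xi u$. There are $e^{o(u)}$ sets $T$ with $|T|\le z/\sqrt D+1$. Conditioning on the points of $T$ and applying the Chernoff bound, we see that a.a.s.\ the following holds for all $u$ and all such $T$ with $n\nu(E(T))\le z+D$: the numbers of vertices in $E(T)$ and in $Y(T)$ are within $\xi u$ of $n$ times their measures.

Let $|U|=u$, and let $U_1\subseteq U$ have size at least $u/2$. Starting with $T=\emptyset$, add vertices of $U_1\setminus Y(T)$ to $T$ one at a time until $n\nu(E(T))\ge z$. This takes at most $z/\sqrt D+1$ steps. The process cannot get stuck, for then $U_1\subseteq Y(T)$, so $n\nu(Y(T))\ge u/4$, contrary to Claim~\ref{cl:caps}. The final set $T$ has at least $z_0+2\xi u$ neighbours in $G$.

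Repeating this, we find $\lfloor D^{1/4}\rfloor$ disjoint such subsets of $U$. So for any $U'$ with $|U'|\le z_0$, there are $\Omega(uD^{1/4})$ edges of $G$ from $U$ to the complement of $U'$. There are only $\exp(O(u(\log\log n)^3))$ pairs $(U,U')$. Thus a.a.s.\ one of these edges is free for every pair.
\end{proof}

We need two results on expanders. A graph is \emph{$m$-joined} if there is an edge between any two disjoint sets of $m$ vertices. An $N$-vertex graph is a \emph{$C$-expander} if it is $\lceil N/2C\rceil$-joined and every set $U$ with $|U|<N/2C$ has at least $C|U|$ neighbours outside $U$. By~\cite[Theorem~7.1]{DMMPS}, there is an integer $C\ge1$ such that every $C$-expander is Hamilton-connected.

A subgraph $S$ of a graph $H$ is \emph{$(\Delta,m)$-extendable} if it has maximum degree at most $\Delta$ and, for every $U\subseteq V(H)$ with $|U|\le2m$, at least $(\Delta-1)|U|-\sum_{x\in U\cap V(S)}(\deg_Sx-1)$ vertices outside $S$ have a neighbour in $U$. Suppose that $\Delta\ge3$, that $H$ is $m$-joined, and that such an $S$ has at most $|H|-10\Delta m$ vertices. By~\cite[Corollary~3.12]{Mon}, any two vertices of $S$ with degree at most $\Delta/2$ in $S$ are joined by a path $P$ of length $2\lceil\log(2m)/\log(\Delta-1)\rceil+1$, with interior outside $S$, such that $S+P$ is $(\Delta,m)$-extendable.

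\begin{proof}[Proof of Proposition~\ref{prop:main} in Case I]
Put $\Delta=C+2$, $K=100\Delta$ and $m=\lceil n/K\rceil$, and take $C_0$ from Lemma~\ref{lem:large}. That lemma shows that $G'$ is $m$-joined.

Moreover, for every $U\subseteq V(G')$ with $|U|\le2m$, the set $N^*(U)$ contains at least $\Delta|U|$ clean vertices. For $|U|\ge u_0$ this follows from Lemma~\ref{lem:large}, since $|V(F)|\le n^{1-\alpha}=o(u_0)$. For $|U|<u_0$ it follows from~\eqref{eq:clean} and~\eqref{eq:mixing} with small $\eta$, since $\beta u_0=o(D)$.

Thus the edgeless graph on $V(J)$ is $(\Delta,m)$-extendable in $G'$. Using $O(|J|\log n)=o(n)$ vertices, join the pairs of $J$ into a single path while preserving extendability. Delete the interior of this path from $G'$. In the remaining graph, sets $U$ of size at most $2m$ have at least $C|U|$ outside neighbours by extendability. Larger sets of size at most $n/2C$ have at least $(1-o(1))n-|U|-m\ge n/2$ outside neighbours, as the graph is $m$-joined. It is therefore a $C$-expander, and a Hamilton path between the two ends closes the cycle. If $J=\emptyset$, then $G'$ itself is a $C$-expander.
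\end{proof}

\section{Sweeping the paths towards the pole}\label{sec:sweep}

From now on we are in Case~II or~III, so $\theta\to0$.

\subsection{Independent sets}

\begin{lem}\label{lem:indep}
For every fixed $\delta>0$, a.a.s.\ the following holds. If $S$ is independent in $G^*$ and every vertex of $S$ has at least $\delta D$ $G$-neighbours in $T$, then $|T|\ge4|S|$.
\end{lem}
\begin{proof}
Fix a small $\eta>0$. We first show that a.a.s.\ every independent set $S$ of $G^*$ has $e(S,S)\le\eta D|S|$. It suffices to consider sets that are connected in $G$, and there are at most $n(10eD)^k$ of these of size $k$. A violating set has $k>\eta D$, and contains no free edge with probability at most $e^{-q\eta Dk/2}$. A union bound gives the assertion.

With $L$ from Lemma~\ref{lem:matrix}, we have $\mathbf 1_S^{\top}L\mathbf 1_S\le2\eta D|S|$ and $\|L\|\le11D$. Since $L$ is positive semidefinite, the Cauchy--Schwarz inequality gives
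\[
\delta D|S|\le e(S,T)\le\big(\eta+\sqrt{22\eta}\big)D\sqrt{|S||T|}.\qedhere
\]
\end{proof}

The next lemma is deterministic.

\begin{lem}\label{lem:sweep}
Let $H$ be a graph whose vertices are partitioned into $V_1,\ldots,V_k,V_\infty$, and let $J$ be a set of disjoint pairs of vertices outside $V_\infty$. Let $Y_1,\ldots,Y_k$ be pairwise disjoint sets with $Y_i\subseteq(V_{i+1}\cup\dots\cup V_k\cup V_\infty)\setminus V(J)$. Suppose that every independent set $S\subseteq V_i$ has at least $4|S|$ neighbours in $Y_i$. Then $H+J$ has a collection of disjoint paths that contains $J$ and covers $V_1\cup\dots\cup V_k$, whose ends lie in $V_\infty\cap\bigcup_iY_i$ and whose interiors avoid $V_\infty$.
\end{lem}
\begin{proof}
Start with the linear forest $J$, and process $V_1,\ldots,V_k$ in order. At step $i$, add edges of $H[V_i]$ for as long as we can keep a linear forest. Let $S$ be the set of vertices of $V_i$ that still have degree less than $2$. Two vertices of $S$ can be adjacent in $H$ only if they are the ends of one path. Hence every $S'\subseteq S$ has an independent subset of size at least $|S'|/2$, and so has at least $2|S'|$ neighbours in $Y_i$.

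By Hall's theorem, each vertex of $S$ has two private neighbours in $Y_i$. Use one or both to raise its degree to $2$. The vertices of $Y_i$ were isolated in the forest until now, so no cycle is created.
\end{proof}

\subsection{Levels}\label{ssec:levels}

Put $v(s)=\theta\sqrt{(1-s^2)/d}$ and $\sigma(s)=\theta^2s/v(s)$. By~\eqref{eq:step}, with probability $1-o(1)$ over $\varphi$,
\begin{equation}\label{eq:step2}
s(y)-s=-a_1\theta^2s+a_2v(s)\zeta,\qquad a_1\in[0.4,0.5],\quad a_2\in[0.8,1],
\end{equation}
where $a_1,a_2$ depend only on $\varphi$. So $\sigma$ measures the drift away from the pole relative to the noise. For a constant $\sigma_1\ge1$, let
\[
\cU=\{x:\sigma(s(x))\ge\sigma_1\}.
\]
This is the cap around the pole of radius $\arctan(\theta\sqrt d/\sigma_1)$, which is much larger than $\theta$.

Let $b(s)=\theta^2|s|+v(s)$ and $g(s)=\int_{-1}^sdt/b(t)$. Define the \emph{level} of a point by $i(x)=\lfloor3g(s(x))\rfloor$. Suppose that $\sigma(s)\le\sigma_1$. With probability $\Omega(1)$ we have $\zeta\in[2\sigma_1+1,2\sigma_1+2]$, and then~\eqref{eq:step2} gives
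\begin{equation}\label{eq:up}
0.4\,b(s)\le s(y)-s\le(2\sigma_1+2)\,b(s).
\end{equation}
For $t$ between $s$ and $s(y)$ we have $|b(t)-b(s)|\le\theta^2|t-s|+\theta^2/\sqrt d=o(b(s))$, because $b\ge\min\{\theta^2,\theta/\sqrt d\}/2$. Hence, with $K=\lceil6\sigma_1\rceil+10$, the region
\[
R(x)=\{y\in B(x):1\le i(y)-i(x)\le K\}
\]
has measure $\Omega(p)$ for all $x\notin\cU$.

The labels will include $K$ \emph{sweeping labels} $0,\ldots,K-1$. At each $x\notin\cU$ we test $R(x)$ with the label $i(x)\bmod K$. Let $V_i$ be the set of vertices of $G'$ of level $i$ outside $\cU$. Let $Y_i$ be the set of clean vertices with label $i\bmod K$ and level in $[i+1,i+K]$, whether or not they lie in $\cU$. The sets $Y_i$ are pairwise disjoint. By~\eqref{eq:clean} and Lemma~\ref{lem:indep}, every independent subset of $V_i$ in $G'$ has at least four times as many neighbours in $Y_i$. We call $(V_i,Y_i)$ the \emph{outer levels}.

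\subsection{Case II: small dimension}

\begin{proof}[Proof of Proposition~\ref{prop:main} in Case II]
Take $\sigma_1=1$, and add one label $*$ of probability $q^2/100$. By~\eqref{eq:vol}, $n\nu(\cU)=O(Dd(2\sqrt d)^d)$. So a.a.s.\ $\cU$ contains at most $e^{(\log\log n)^2}$ vertices, and they are all clean by Lemma~\ref{lem:fewbad}(1).

Divide $\cU$ into shells, the $j$-th consisting of the points with $j\theta/2\le\rho(x)<(j+1)\theta/2$. If $x$ is in shell $j\ge1$, then $B(x)$ contains a cap of radius $\theta/8$ inside shell $j-1$, and this cap has measure at least $8^{-d}p\ge D^{-0.03}p$. Thus a.a.s.\ every vertex in every shell $j\ge1$ has at least $D^{0.9}$ $G^*$-neighbours with label $*$ in shell $j-1$.

By a union bound, a.a.s.\ no $\lceil(\log\log n)^3\rceil$ vertices of $\cU$ form both a clique of $G$ and an independent set of $G^*$. Each $B(x)$ can be covered by $5^d$ caps of radius $\theta/2$, by~\eqref{eq:vol}. So each vertex has at most $D^{0.1}$ neighbours in any $G^*$-independent subset of $\cU$. Hence every such subset $S$ of shell $j$ has at least $4|S|$ $G^*$-neighbours with label $*$ in shell $j-1$.

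Apply Lemma~\ref{lem:sweep} to $G'$, with the outer levels followed by the shells in decreasing order, and with $V_\infty$ the vertex set of shell $0$. We obtain paths whose ends are vertices of $V_\infty$ with label $*$. A.a.s.\ $|V_\infty|\ge D^{0.9}$, at most $q^2|V_\infty|/50$ of its vertices have label $*$, and any two vertices of the binomial random graph $G^*[V_\infty]$ have at least $q^2|V_\infty|/2$ common neighbours.

Join the paths greedily into one through common neighbours, and delete the interior of this path from $G^*[V_\infty]$. What remains is $(q^2|V_\infty|/4)$-connected, and has independence number at most $(\log\log n)^3$. A graph whose connectivity exceeds its independence number is Hamilton-connected~\cite{CE}, so we can close the cycle.
\end{proof}

\section{Connecting the paths}\label{sec:connect}

It remains to treat Case~III, in which we can no longer end the sweep in a large clique. We will instead link the paths through a reservoir, and absorb the unused part of the reservoir.

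\subsection{Three zones}

For $j=1,2,3$, \emph{group} $j$ consists of a \emph{tree label} and two \emph{side labels}, called $0$ and $1$. Each of these nine labels has probability $1/10$. The remaining probability is shared equally by the sweeping labels and one further label $*$.

The \emph{depth} of a point of positive height is $h(x)=-\theta^{-2}\log s(x)$. A point with $\sigma(s(x))=\sigma$ has depth $\log(1+\theta^2d/\sigma^2)/(2\theta^2)$. Fix a large constant $\sigma_0$, and then a much larger constant $\sigma_1$. Let $h_0<h_1<h_2<h_3$ be equally spaced, where $h_0$ corresponds to $\sigma_1$ and $h_3$ to $\sigma_0$. Thus $\cU=\{x:h(x)\le h_0\}$. With $a=\theta^2d/\sigma_1^2$ and $t=\sigma_1^2/\sigma_0^2$,
\begin{equation}\label{eq:room}
h_3-h_0=\frac1{2\theta^2}\log\frac{1+at}{1+a}\ge100\log d.
\end{equation}
Indeed, if $a\le1$, the middle expression is at least $a/(4\theta^2)=\Omega(d)$. If $a>1$, it is at least $\log(t/2)\log\log n/(2C_0)$, which suffices for large $t$ because $d\le\log n$.

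Let $\rho_j$ be the distance from the pole at depth $h_j$, and define the zone
\[
\cZ_j=\{x:\rho_j-\theta/\sqrt d\le\rho(x)\le\rho_j\}.
\]
Note that $\cot\rho_j=\Theta(1/(\theta\sqrt d))$. The last $d$ coordinates of a point determine its \emph{direction} in $\mathbb S^{d-1}$. Let $\psi(x,y)$ be the distance between the directions of $x$ and $y$, so that
\[
\sin^2\frac{\dist(x,y)}2=\sin^2\frac{\rho(x)-\rho(y)}2+\sin\rho(x)\sin\rho(y)\sin^2\frac{\psi(x,y)}2.
\]
Define $\theta_j$ by $\sin^2\rho_j\sin^2(\theta_j/2)=\sin^2(\theta/2)-\sin^2(\theta/(2\sqrt d))$. Then $\theta_j^2=\Theta(\theta^2+1/d)$, and for $x\in\cZ_j$,
\[
B_j(x):=\{y\in\cZ_j:\psi(x,y)\le\theta_j\}\subseteq B(x).
\]
The definitions give $\sin(\rho_j-\theta/\sqrt d)=(1-O(1/d))\sin\rho_j$ and $\sin\rho_j\sin\theta_j\ge(1-O(1/d))\sin\theta$. Hence, by~\eqref{eq:vol},
\[
\nu(B_j(x))=\Omega\big(\theta\sin^{d-1}\rho_j\big)\cdot\Omega\big(\sin^{d-1}\theta_j/\sqrt d\big)=\Omega(p).
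\]

In addition to the tests of Section~\ref{ssec:levels}, we use the following.
\begin{enumerate}
\item[(T1)] If $x\in\cU$, test $B(x)\cap\cU$ with label $*$. This region has measure $\Omega(p)$ by~\eqref{eq:up} when $x$ is on the boundary of $\cU$, and by monotonicity otherwise.
\item[(T2)] If $x\in\cZ_j$, test $B_j(x)$ with each side label of group $j$.
\item[(T3)] If $h_j-2\le h(x)\le h_j$, test $B(x)\cap\cZ_j$ with each side label of group $j$. Writing $s=s(x)$, the heights in $\cZ_j$ form an interval of length $(1+o(1))v(s)$ within $O(v(s))$ of $s$. So this region has measure $\Omega(p)$ by~\eqref{eq:step2}.
\item[(T4)] If $h(x)\le h_3$, test $B^\downarrow(x)=\{y\in B(x):1/4\le h(y)-h(x)\le1\}$ with each tree label. By~\eqref{eq:step2}, a step with $|\zeta|\le\sigma_0/10$ ends in this region, so $\nu(B(x)\setminus B^\downarrow(x))\le(100/\sigma_0^2+o(1))p$.
\end{enumerate}
By the last bound and the Chernoff bound, we can choose $\sigma_0$ in terms of $q$ so that $\nu(B^\downarrow(x))\ge0.9p$ and a.a.s.
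\begin{equation}\label{eq:indeg}
\text{every vertex of depth at most $h_3$ has at most $qD/100$ $G$-neighbours of smaller depth.}
\end{equation}

Let $\widehat H_j$ be the bipartite graph on the vertices of $\cZ_j$ with a side label of group $j$, in which $xy$ is an edge if it is free, $y\in B_j(x)$, and the two labels differ. Let $H_j$ be its subgraph induced by the clean vertices. By~\eqref{eq:clean} there is a constant $\delta>0$ such that every good vertex has at least $\delta D$ clean $G^*$-neighbours in each of its tests. In particular, $H_j$ has minimum degree at least $\delta D$.

\begin{lem}\label{lem:zone}
Let $\gamma=d^{-4}$. A.a.s.\ $\log|H_j|=O(d^2)$, and every $S\subseteq V(H_j)$ with $|S|\le2|H_j|/3$ has at least $\gamma|S|$ neighbours outside $S$ in $H_j$.
\end{lem}
\begin{proof}
Let $N=n\nu(\cZ_j)/5$ be the expected order of $\widehat H_j$, so that a.a.s.\ $|H_j|\le1.01N$. We have $\nu(\cZ_j)\le\min\{1,\theta\sqrt d\}^d$. Together with~\eqref{eq:vol} and $\log D\le100d$, this gives $\log N\le d^2$. It also gives $\beta N\le De^{O(d)}=Dn^{o(1)}$, with $\beta$ from Lemma~\ref{lem:matrix}. Put $m_0=\max\{De^d,Nn^{-\alpha/2}\}$. Then $\beta m_0=o(D)$, and by Lemma~\ref{lem:fewbad}(1) a.a.s.\ at most $\gamma m_0$ vertices of $\widehat H_j$ are not clean.

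\begin{claim}\label{cl:explore}
A.a.s.\ there are no $k\in[m_0,0.7N]$ and disjoint vertex sets $S_0,W'$ with $|S_0|+|W'|\le4\gamma k$ such that exactly $k$ vertices can be reached from $S_0$ in $\widehat H_j-W'$.
\end{claim}

Assume the claim, and suppose that $S$ has outside neighbourhood $W$ with $|W|<\gamma|S|$. By~\eqref{eq:mixing} with small $\eta$, each component $Q$ of $H_j[S]$ with $|Q|\le m_0$ sends at least $\delta D|Q|/2$ edges to $W$. These components therefore have at most $20|W|/\delta\le|S|/2$ vertices in total. Let $k\ge|S|/2$ be the total order of the other components, and let $S_0$ contain one vertex from each of them. Let $W'$ consist of $W$ and the vertices of $\widehat H_j$ that are not clean. Then $|S_0|\le k/m_0\le\gamma k$ and $|W'|\le3\gamma k$, contradicting the claim.

To prove the claim, replace $n$ by a Poisson number of points with mean $n$. This costs a factor $O(\sqrt n)$ in the failure probability. The vertices of $\widehat H_j$ now form a Poisson process of intensity $N$ on the probability space $\cZ_j\times\{0,1\}$. The potential neighbours of a point $z$ form a set of measure $p'$, independent of $z$, and $D':=Np'=\Omega(D)$.

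Let $P$ be the operator that averages over these sets. It averages over the height, averages over a cap of radius $\theta_j$ in $\mathbb S^{d-1}$, and swaps the sides. By Lemma~\ref{lem:eigen}(1) in dimension $d-1$, its spectrum on functions of mean zero lies below $1-\kappa$, where $\kappa=\Omega(\theta_j^2)=\Omega(1/d)$. Therefore every $f$ with values in $[0,1]$ and mean $\bar f$ satisfies
\begin{equation}\label{eq:gap}
\langle f,P(1-f)\rangle\ge\kappa\bar f(1-\bar f).
\end{equation}
Note that $\kappa D'\to\infty$, since $d=o(\log n)$.

By the Mecke formula~\cite[Chapter~4]{LP}, we may fix the points of $S_0$ and $W'$ in advance, at the cost of a factor $\sum_{i\le4\gamma k}(2N)^i=e^{O(k/d^2)}$. The other points still form a Poisson process. It suffices to show that the probability of reaching exactly $k$ vertices is then $e^{-\Omega(k/d)}$, because $m_0/d\gg\log n$.

Give each Poisson point an independent mark, equal to $i\ge1$ with probability $q(1-q)^{i-1}$. The mark says which of the point's potential edges to reached vertices is the first free one, in the order in which those vertices are reached. We explore the marked process as follows. Whenever a vertex is reached, beginning with those of $S_0$, it \emph{claims} the smallest unclaimed mark at every position that is a potential neighbour of it. We scan the claimed part of the marked space at unit speed, and a point is reached when the scan finds it. Points are thus found at rate $N$, until all the claimed space has been scanned.

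Let $f_t(y)$ be the total probability of the marks claimed at position $y$ by time $t$, and let $f$ be its final value. The scan stops at time $\bar f$. If $k$ vertices are reached, it finds between $k/2$ and $0.7N$ points. By Poisson tail bounds, the probability that this happens with $\bar f<k/(10N)$ or $\bar f>0.9$ is $e^{-\Omega(k)}$.

A point $z$ found at time $t$ claims measure $p'\chi_t(z)$, where $\chi_t=qP(1-f_t)\in[0,1]$ is evaluated just before $z$ is found. Let $z_t$ be the position being scanned at time $t$. Then
\[
\exp\Big(-\sum_{\text{$z$ found at a time $t\le\tau$}}\chi_t(z)+N\int_0^\tau\big(1-e^{-\chi_t(z_t)}\big)\,dt\Big)
\]
is a martingale in $\tau$ with mean $1$. When the scan stops, the sum is at most $\bar f/p'=N\bar f/D'$. Since $f_t\le f$, the integral is at least $\frac q2\langle f,P(1-f)\rangle$. If $k/(10N)\le\bar f\le0.9$, then~\eqref{eq:gap} shows that the exponent is at least
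\[
N\bar f\,(q\kappa/20-1/D')\ge q\kappa k/400.
\]
By Markov's inequality this has probability $e^{-\Omega(k/d)}$, as required.
\end{proof}

\subsection{Linking prescribed pairs}

Let $R_j$ be the set of clean vertices of depth at most $h_j$ whose label is in group $j$. We use the following theorem of Haxell~\cite{Hax}. For each $e$ in a finite index set, let $\mathcal P_e$ be a family of nonempty sets of size at most $\ell$. Suppose that for every nonempty set $I$ of indices and every $W$ with $|W|\le2\ell|I|$, some member of $\bigcup_{e\in I}\mathcal P_e$ avoids $W$. Then one can choose pairwise disjoint sets, one from each $\mathcal P_e$.

\begin{lem}\label{lem:link}
A.a.s.\ the following holds for $j=1,2,3$. Let $\Gamma$ be a multigraph of maximum degree at most $2$, possibly with loops, whose vertices are clean, have depth at most $h_{j-1}$, and have labels outside group $j$. Then the edges of $\Gamma$ can be replaced by paths of odd length in $G^*$ (odd cycles, in the case of loops) whose interiors are disjoint subsets of $R_j$.
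\end{lem}
\begin{proof}
By (T4) and~\eqref{eq:clean}, every clean vertex $x$ of depth less than $h_j-2$ has at least $qD/50$ clean $G^*$-neighbours in $B^\downarrow(x)$ with the tree label of group $j$. By~\eqref{eq:indeg} and Hall's theorem, we can assign two of them to $x$ as its \emph{children}, so that no vertex has two parents.

Give each end of each edge of $\Gamma$ its own child of the corresponding vertex, and call this child a \emph{port}. The descendants of the ports form disjoint binary trees in $R_j$, whose leaves have depth in $[h_j-2,h_j-1]$. Depth increases by at most $1$ per generation, so by~\eqref{eq:room} each tree has at least $2^{h_j-h_{j-1}-3}\ge d^{20}$ leaves.

Consider a leaf that is $t$ generations below its vertex of $\Gamma$. Assign it the side $t\bmod2$ if it belongs to the first port of its edge, and the side $(t+1)\bmod2$ if it belongs to the second. By (T3), it has at least $\delta D$ $G^*$-neighbours in $H_j$ on the assigned side. We call these vertices \emph{entrances} of its port. A path in the bipartite graph $H_j$ between entrances of the two ports of $e\in E(\Gamma)$ extends through the two trees to a path of odd length replacing $e$.

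Let $\mathcal P_e$ consist of the vertex sets of such paths in $H_j$ with at most $\ell$ vertices, where $\ell$ is a large constant times $d^6$. We verify Haxell's condition. Let $I\subseteq E(\Gamma)$ be nonempty, and let $W\subseteq V(H_j)$ satisfy $|W|\le2\ell|I|$. Since all degrees are at most $10D$,
\begin{equation}\label{eq:entrances}
\text{any $|I|$ ports have at least $\delta d^{20}|I|/10$ entrances in total.}
\end{equation}
In particular, $|W|\le\gamma|H_j|/20$.

Let $S\subseteq V(H_j)\setminus W$ be a maximal set of size at most $2|H_j|/3$ that has at most $\gamma|S|/2$ neighbours outside $S\cup W$. Lemma~\ref{lem:zone} gives $|S|\le2|W|/\gamma\le|H_j|/10$. By maximality, every set $T$ of at most $|H_j|/2$ vertices in $H_j-W-S$ has at least $\gamma|T|/2$ outside neighbours in that graph. So $H_j-W-S$ has diameter $O(\gamma^{-1}\log|H_j|)$, which is less than $\ell$.

If no member of $\bigcup_{e\in I}\mathcal P_e$ avoids $W$, then each $e\in I$ has a port whose entrances all lie in $W\cup S$. As $|W\cup S|=O(d^{10}|I|)$, this contradicts~\eqref{eq:entrances}.
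\end{proof}

\subsection{Closing the cycle}

\begin{proof}[Proof of Proposition~\ref{prop:main} in Case III]
Let $V_\infty$ be the set of clean vertices in $\cU$ with a sweeping label or the label $*$. It is nonempty, as one sees by following the tests upwards from any good vertex. We first build a path that can absorb any subset of $V_\infty\cup R_1$.

Apply Lemma~\ref{lem:link} with $j=2$ to a loop at each $x\in V_\infty\cup R_1$. This gives disjoint odd cycles $xy_1y_2\cdots y_{2k}x$, where $k$ depends on $x$ and all $y_i$ lie in $R_2$. List these cycles in any order. Now apply the lemma with $j=3$ to the following disjoint pairs: $y_iy_{2k+2-i}$ for $2\le i\le k$ in each cycle, and the pair formed by $y_{k+1}$ in each cycle and $y_1$ in the next.

Within one cycle, the paths joining $y_i$ to $y_{2k+2-i}$ combine with either of the edge sets
\[
\{y_1y_2,\ y_3y_4,\ldots,\ y_{2k-1}y_{2k}\}\qquad\text{and}\qquad
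\{y_1x,\ xy_{2k},\ y_2y_3,\ldots,\ y_{2k-2}y_{2k-1}\}
\]
to form a single path from $y_1$ to $y_{k+1}$, which zigzags across the cycle. The two paths have the same vertices, except that only the second contains $x$. Choosing the first in every cycle, we obtain a path $P_0$ inside $R_2\cup R_3$. For every $W\subseteq V_\infty\cup R_1$, there is a path with the same ends as $P_0$ and with vertex set $V(P_0)\cup W$.

Delete $R_1$ and the interior of $P_0$ from $G'$, and add the pair of ends of $P_0$ to $J$. This removes no vertex with a sweeping label or the label $*$. Apply Lemma~\ref{lem:sweep} with the remaining parts of the outer levels, followed by one last level that consists of all remaining vertices of $\cU\setminus V_\infty$. The set $Y_i$ for this last level is the set of vertices of $V_\infty$ with label $*$. The hypothesis holds for it by (T1) and Lemma~\ref{lem:indep}.

We obtain disjoint paths that contain $J$, cover all remaining vertices outside $V_\infty$, and have their ends in $V_\infty$. By Lemma~\ref{lem:link} with $j=1$, we can join them through $R_1$ into one cycle. Let $W$ be the set of vertices of $V_\infty\cup R_1$ that this cycle misses. Replacing the pair of ends of $P_0$ by the path on $V(P_0)\cup W$ gives the required Hamilton cycle.
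\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Open questions}\label{sec:open}

Our proof uses the surplus colours to obtain a constant density of free edges. With exactly $n$ colours, one must also wait until every colour has appeared. It is natural to expect that, in growing dimension too, this is the only further obstruction to a rainbow Hamilton cycle; compare the questions in~\cite{BBPP,FP}. One may also ask whether the process contains $k$ edge-disjoint rainbow Hamilton cycles once its minimum degree is $2k$, and how quickly $k$ may grow.

Finally, we have relied on the symmetry of the sphere. In the cube $[0,1]^d$ with $d\to\infty$, the boundary makes the expected degrees very uneven. It would be interesting to know whether minimum degree $2$ still marks the onset of Hamiltonicity there.

\begin{thebibliography}{99}\small
\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. First occurrence of Hamilton cycles in random graphs. \emph{North-Holland Math. Stud.} 115, 1985.
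\bibitem{BT} A.~Baernstein and B.~A. Taylor. Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space. \emph{Duke Math. J.} 43, 1976.
\bibitem{BBPP} D.~Bal, P.~Bennett, X.~P\'erez-Gim\'enez and P.~Pra\l at. Rainbow perfect matchings and Hamilton cycles in the random geometric graph. arXiv:1602.05169.
\bibitem{BBKMW} J.~Balogh, B.~Bollob\'as, M.~Krivelevich, T.~M\"uller and M.~Walters. Hamilton cycles in random geometric graphs. \emph{Ann. Appl. Probab.} 21, 2011.
\bibitem{BB} K.~Bangachev and G.~Bresler. Sandwiching random geometric graphs and Erd\H os--R\'enyi with applications: sharp thresholds, robust testing, and enumeration. \emph{STOC}, 2025.
\bibitem{BS} I.~Benjamini and O.~Schramm. Percolation beyond $\mathbb Z^d$, many questions and a few answers. \emph{Electron. Commun. Probab.} 1, 1996.
\bibitem{Bol} B.~Bollob\'as. The evolution of sparse graphs. In \emph{Graph Theory and Combinatorics}, Academic Press, 1984.
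\bibitem{BJ} D.~Brada\v c and O.~Janzer. Hamiltonicity of regular sublinear expanders. arXiv:2605.15043.
\bibitem{CP} D.~Chen and Y.~Peres, with an appendix by G.~Pete. Anchored expansion, percolation and speed. \emph{Ann. Probab.} 32, 2004.
\bibitem{CCIW} Y.~Chen, Y.~Chen, S.~Im and Y.~Wang. Hitting time for Hamilton cycles in pseudorandom graphs. arXiv:2603.05269.
\bibitem{CE} V.~Chv\'atal and P.~Erd\H os. A note on Hamiltonian circuits. \emph{Discrete Math.} 2, 1972.
\bibitem{DGLU} L.~Devroye, A.~Gy\"orgy, G.~Lugosi and F.~Udina. High-dimensional random geometric graphs and their clique number. \emph{Electron. J. Probab.} 16, 2011.
\bibitem{DMP} J.~D\'iaz, D.~Mitsche and X.~P\'erez. Sharp threshold for Hamiltonicity of random geometric graphs. \emph{SIAM J. Discrete Math.} 21, 2007.
\bibitem{DMMPS} N.~Dragani\'c, R.~Montgomery, D.~Munh\'a Correia, A.~Pokrovskiy and B.~Sudakov. Hamiltonicity of expanders: optimal bounds and applications. arXiv:2402.06603.
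\bibitem{FK} A.~Ferber and M.~Krivelevich. Rainbow Hamilton cycles in random graphs and hypergraphs. arXiv:1506.02929.
\bibitem{FP} A.~Frieze and X.~P\'erez-Gim\'enez. Rainbow Hamilton cycles in random geometric graphs. arXiv:2003.02998.
\bibitem{Hax} P.~E. Haxell. A condition for matchability in hypergraphs. \emph{Graphs Combin.} 11, 1995.
\bibitem{Hu} W.~Hu. Dimension-uniform connectivity laws and hitting times for spherical random geometric graphs. arXiv:2611.30377.
\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LMS} S.~Letzter, A.~Methuku and B.~Sudakov. Nearly Hamilton cycles in sublinear expanders, and applications. Preprint, 2025.
\bibitem{McD} C.~McDiarmid. Clutter percolation and random graphs. \emph{Math. Programming Stud.} 13, 1980.
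\bibitem{Mon} R.~Montgomery. Spanning trees in random graphs. \emph{Adv. Math.} 356, 2019.
\bibitem{MPW} T.~M\"uller, X.~P\'erez-Gim\'enez and N.~Wormald. Disjoint Hamilton cycles in the random geometric graph. \emph{J. Graph Theory} 68, 2011.
\bibitem{Pen} M.~Penrose. On $k$-connectivity for a geometric random graph. \emph{Random Structures Algorithms} 15, 1999.
\bibitem{Perkins} W.~Perkins. Searching for (sharp) thresholds in random structures: where are we now? arXiv:2401.01800.
\bibitem{Tropp} J.~A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8, 2015.
\end{thebibliography}

\end{document}
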